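\documentclass[a4paper,11pt,leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mc}{\mathcal}
\newcommand{\dd}{\,{\rm d}}
\DeclareMathOperator{\D}{div}

\begin{document}

\title{\Large\textbf{\textsc{A Short Proof of Well-Posedness for the Fractional Stokes-Transport System}}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\subsubsection*{Abstract}
{\footnotesize We give a short, self-contained proof of D.~Cobb's well-posedness results for the Stokes-Transport system with viscosity law $(-\Delta)^{\alpha/2}$, over their full range of exponents. They comprise global weak solutions, local well-posedness, global well-posedness in critical Lebesgue and Besov spaces, a directional continuation criterion and a lifespan bound as $\alpha\to1^-$. All solutions come from one explicit time-stepping scheme. All uniqueness statements come from one linear Grönwall inequality, obtained by testing both solutions along a single smooth flow. We use no paraproducts, no optimal transport and no theory of non-Lipschitz vector fields.}

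\paragraph*{\small 2020 Mathematics Subject Classification:}{\footnotesize 35Q35 (primary); 76D03, 35Q49 (secondary).}

\paragraph*{\small Keywords:}{\footnotesize Stokes-Transport System, Active Scalars, Critical Spaces, Duality Method.}

\section{Introduction}

This article is concerned with the Cauchy problem, on $\R^d$ with $d\ge2$, for
\begin{equation}\label{eq:ST}
\begin{cases}
\partial_t\rho+\D(\rho u)=0\\
(-\Delta)^{\alpha/2}u+\nabla\pi=\rho e_d\\
\D(u)=0,
\end{cases}
\end{equation}
where $0\le\alpha\le d$. The scalar $\rho$, which may change sign, is carried by the velocity $u$ that its own weight generates. For $\alpha=2$ this describes sedimentation in a Stokes fluid, and for $\alpha=0$ it describes flow in a porous medium.

The main result of Cobb \cite{Cobb} is a well-posedness theory for \eqref{eq:ST}, stated in six parts (Theorems 1.1 and 1.3--1.7 there). We prove all six by a simpler route. Beyond basic real analysis, we rely only on the Bernstein inequalities and the Cauchy-Lipschitz theorem, in the form recalled in the Appendix.

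\subsection{Broader Context: Uniqueness at Critical Regularity}

The most delicate point of the theory is uniqueness, because in the critical Lebesgue space the velocity is only $\log$-Lipschitz. Two strategies have been used for \eqref{eq:ST}.

The first is to estimate the difference of two densities in Besov spaces of negative index. In \cite{Cobb} this is done three times, once for each functional setting. It requires paradifferential product laws, transport estimates with loss of regularity, logarithmic interpolation and the Osgood lemma.

The second is to compare the two non-Lipschitz flows. Mecherbet and Sueur \cite{MS} and Inversi \cite{Inv} do so with the Wasserstein distance, for $(d,\alpha)=(3,2)$ and nonnegative integrable densities. Crippa and Stefani \cite{CS} give an elementary argument for kernels of Biot-Savart type. It applies to integrable \emph{Lagrangian} solutions and, as they point out, reaching all weak solutions takes a further non-elementary result such as \cite{AB}. Recently, In, Kim, Kim and Lee \cite{IKKL} have developed a Lagrangian approach for active scalars in mean oscillation spaces, including critical Hölder spaces.

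Our argument never constructs the flow of a non-Lipschitz field. We truncate one of the two velocities at frequency $2^N$, and test both equations along the smooth flow of this truncation. The truncation error is $2^{-N}$, and it is amplified by at most $e^{CNt}$. For short times, the product tends to zero.

\subsection{Presentation of the Main Results}

The theorems below are those of \cite{Cobb}. After each of them, we indicate what changes in the proof.

\subsubsection{Global Weak Solutions: $\alpha>0$}

\begin{thm}\label{t:weak}
Let $0<\alpha<d$ and $\frac{2d}{d+\alpha}<p<\frac d\alpha$. Every $\rho_0\in L^p$ gives rise to a global weak solution $\rho\in L^\infty(\R_+;L^p)$ of \eqref{eq:ST}, which satisfies $\|\rho(t)\|_{L^b}\le\|\rho_0\|_{L^b}$ for all $t\ge0$ and $b\in[1,+\infty]$.
\end{thm}

The proof in \cite{Cobb} has two levels of approximation and a product lemma in Besov spaces. We instead freeze the velocity on short time intervals, a classical device (time-stepping is also used in \cite{CS}). Passing to the limit then amounts to summing two geometric series.

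\subsubsection{Local Well-Posedness and Continuation: $\alpha\ge0$}

\begin{thm}\label{t:local}
Let $0\le\alpha<d$, $1\le p<d/\alpha$, $s>0$ and $s\ge1-\alpha$. Every $\rho_0\in B^s_{\infty,1}\cap L^p$ gives rise to a unique maximal solution $\rho\in C^0([0,T^*[;B^s_{\infty,1}\cap L^p)$, and $T^*\ge C/\|\rho_0\|_{B^s_{\infty,1}\cap L^p}$. The solution extends beyond a finite time $T\le T^*$ if and only if $\int_0^TV\dd t<+\infty$, where $V=\|\nabla u\|_{L^\infty}$ if $s<1$, and $V=\|\nabla u\|_{L^\infty}+\|\nabla\rho\|_{L^\infty}$ if $s\ge1$.
\end{thm}

\begin{thm}\label{t:dir}
If $\alpha<1$, the solution of Theorem \ref{t:local} extends beyond a finite time $T\le T^*$ if and only if $\int_0^T\|\partial_d\rho\|_{B^{-\alpha}_{\infty,1}}\dd t<+\infty$.
\end{thm}

Both theorems rest on a variant of the classical commutator estimate \cite[Lemma 2.100]{BCD}, which we prove directly, one component of the velocity at a time. The structure behind Theorem \ref{t:dir} was found in \cite{Cobb}. With a componentwise estimate, it can be exploited without going through the commutator a second time.

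\subsubsection{Global Well-Posedness: $\alpha\ge1$}

Throughout the paper, we set $q=d/(\alpha-1)\in\,]1,+\infty]$ when $\alpha\ge1$.

\begin{thm}\label{t:Leb}
Let $1\le\alpha<d$ and $1\le p<d/\alpha$. Every $\rho_0\in L^p\cap L^q$ gives rise to a unique weak solution $\rho\in L^\infty(\R_+;L^p\cap L^q)$.
\end{thm}

\begin{thm}\label{t:Bes}
Let $1\le\alpha\le d$ and $p=d/\alpha$. Every $\rho_0\in\dot B^0_{p,1}\cap B^0_{q,1}$ gives rise to a unique weak solution $\rho\in C^0(\R_+;\dot B^0_{p,1}\cap B^0_{q,1})$.
\end{thm}

Theorem \ref{t:Leb} follows at once from Sections \ref{s:weak} and \ref{s:uniq}, and its proof needs no Besov space. It includes the endpoint $\alpha=1$, $q=+\infty$, which is left open in \cite{Cobb}. In view of \cite{CS,IKKL}, we claim no priority for the uniqueness classes themselves.

The ingredients of the uniqueness argument have a long history. Testing against approximate solutions of the adjoint equation is Holmgren's method; see \cite{BJM,Huy} for duality and adapted test functions in transport theory. Sending a parameter to infinity on a short time interval is Yudovich's device \cite{Yud}. The point here is that, when the test functions are the dyadic pieces of the Stokes kernel, this linear argument also closes the nonlinear estimate.

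As in \cite{Cobb}, the global bound in Theorem \ref{t:Bes} comes from the estimate of Vishik \cite{Vis} and Hmidi-Keraani \cite{HK}, of which we include a proof. Its block-by-block form also provides the compactness needed for existence, a step that \cite{Cobb} only outlines.

\subsubsection{Lifespan for $\alpha\to1^-$}

\begin{thm}\label{t:life}
Let $1\le p<d$. There is a $C=C(d,p)>0$ such that, for all $\frac12<\alpha<1$, the lifespan in Theorem \ref{t:local} with $s=1-\alpha$ satisfies
\[
T^*\ge\frac{C}{\|\rho_0\|_{B^{1-\alpha}_{\infty,1}\cap L^p}}\log\Big(1+\frac1{1-\alpha}\Big).
\]
\end{thm}

Section 7 of \cite{Cobb} also discusses a modified system with a background stratification, which we do not consider.

\subsubsection{Outline of the paper}

Section \ref{s:def} defines weak solutions. Sections \ref{s:weak} and \ref{s:uniq} contain the existence argument and the uniqueness argument. The remaining sections apply them.

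\subsubsection{Notation}

We write $A\lesssim B$ for $A\le CB$, and $b'$ for the exponent conjugate to $b$. We agree that $d/0=+\infty$. We abbreviate $L^\infty_T(Y)=L^\infty([0,T[;Y)$ and $B^s=B^s_{\infty,1}$. The norm of an intersection is the sum of the norms. The dyadic cut-off $\varphi$ and the blocks $\Delta_j$, $\dot\Delta_j$, $\widetilde\Delta_j$ are defined in the Appendix.

\section{Weak Solutions}\label{s:def}

\subsection{The Velocity Law}

Away from $\xi=0$, the last two equations of \eqref{eq:ST} force $\widehat u=m\widehat\rho$, where
\[
m(\xi)=|\xi|^{-\alpha}\big(e_d-|\xi|^{-2}\xi_d\,\xi\big).
\]
Let $K_j$ be the kernel of the multiplier $m(D)\dot\Delta_j$. Then $K_j(x)=2^{j(d-\alpha)}K_0(2^jx)$, where $K_0$ is a divergence-free Schwartz field with zero integral. As in \cite{Cobb}, the velocity associated to $\rho$ is
\begin{equation}\label{eq:u}
u=\sum_{j\in\Z}K_j*\rho .
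\end{equation}
For $1\le b\le c\le+\infty$, Young's inequality (see \eqref{eq:mult}) gives
\begin{equation}\label{eq:K}
\|K_j*f\|_{L^c}+2^{-j}\|\nabla K_j*f\|_{L^c}\lesssim2^{j(\frac db-\frac dc-\alpha)}\|\dot\Delta_jf\|_{L^b}\lesssim2^{j(\frac db-\frac dc-\alpha)}\|f\|_{L^b}.
\end{equation}
Let $F$ denote either $L^p$ with $1\le p<d/\alpha$, or $\dot B^0_{p,1}\subset L^p$ with $p=d/\alpha<+\infty$. By \eqref{eq:K},
\begin{equation}\label{eq:low}
\sum_{j<0}\|K_j*f\|_{L^\infty}\lesssim\|f\|_F ,
\end{equation}
so the series \eqref{eq:u} converges in $\mc S'$ whenever $\rho\in F$.

\subsection{The Weak Formulation}

\begin{defi}
A function $\rho\in L^\infty_{\rm loc}([0,T[;F)$ is a \emph{weak solution} with datum $\rho_0$ if the velocity \eqref{eq:u} and the product $\rho u$ are locally integrable and, for all $\psi\in\mc D([0,T[\times\R^d)$,
\begin{equation}\label{eq:weak}
\iint\rho\,(\partial_t\psi+u\cdot\nabla\psi)\dd x\dd t+\int\rho_0\,\psi(0)\dd x=0 .
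\end{equation}
\end{defi}

In \cite{Cobb}, the product $\rho u$ is defined by Bony's decomposition, that is, as the limit of the products of frequency truncations. In all the classes considered here, $\rho(t)\in L^r$ and $u(t)\in L^{r'}+L^\infty$ for some $1<r<+\infty$, so this limit is the pointwise product.

Suppose that a weak solution lies in $L^\infty_T(L^r)$ with $1<r<+\infty$. By \eqref{eq:weak}, it has a representative which is weakly continuous in $L^r$, and we always use this one. Cutting off in time and mollifying the test function then gives
\begin{equation}\label{eq:weak2}
\int\rho(t)\psi(t)\dd y-\int\rho_0\,\psi(0)\dd y=\int_0^t\!\!\int\rho\,(\partial_\tau\psi+u\cdot\nabla\psi)\dd y\dd\tau
\end{equation}
for all $t<T$ and all compactly supported Lipschitz functions $\psi$ on $[0,t]\times\R^d$.

\begin{lemma}\label{l:dual}
Let $\rho\in L^\infty_T(L^r)$, with $1<r<+\infty$, be a weak solution whose velocity $u$ is bounded. Let $v\in L^\infty_T(C^1_b)$ be any divergence-free field, and $X_{t,\tau}$ its flow from time $\tau$ to time $t$. Then, for $\phi\in\mc S$ and $t<T$,
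\begin{equation}\label{eq:dual}
\int\rho(t)\phi\dd y=\int\rho_0\;\phi\circ X_{t,0}\dd y+\int_0^t\!\!\int\rho\,(u-v)\cdot\nabla(\phi\circ X_{t,\tau})\dd y\dd\tau .
\end{equation}
In particular, if $u\in L^\infty_T(C^1_b)$, then $\rho(t)=\rho_0\circ X_{0,t}$, where $X$ is the flow of $u$.
\end{lemma}

\begin{proof}
If $\phi\in\mc D$, the function $\psi(\tau)=\phi\circ X_{t,\tau}$ is Lipschitz, compactly supported and constant along the trajectories of $v$. So $\partial_\tau\psi=-v\cdot\nabla\psi$, and \eqref{eq:weak2} becomes \eqref{eq:dual}. Both sides are continuous in $\phi\in W^{1,r'}$, whence the general case. For the last claim, take $v=u$.
\end{proof}

\section{Construction of Solutions}\label{s:weak}

Let $\rho_0\in L^r$ with $1<r<+\infty$, let $(\eta_n)$ be a sequence of nonnegative mollifiers, and write $t_n=\lfloor nt\rfloor/n$. We define $\rho_n$ by
\begin{equation}\label{eq:scheme}
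\partial_t\rho_n+u_n\cdot\nabla\rho_n=0,\qquad u_n(t)=\sum_{|j|\le n}K_j*\rho_n(t_n),\qquad\rho_n(0)=\eta_n*\rho_0 .
\end{equation}
On each interval $[\frac kn,\frac{k+1}n[$, the field $u_n$ is already known, independent of time and divergence-free, with bounded derivatives of all orders. So $\rho_n$ is defined for all times by composition with a smooth measure-preserving flow. Its space derivatives are bounded locally in time, and
\begin{equation}\label{eq:Lb}
\|\rho_n(t)\|_{L^b}\le\|\rho_0\|_{L^b}\qquad\text{for all }b\in[1,+\infty].
\end{equation}

\begin{prop}\label{p:exist}
Let $0<T\le+\infty$, and assume that for every ball $\Omega$,
\begin{equation}\label{eq:H}
\sum_{j\in\Z}\ \sup_{n\ge1,\ t<T}\|K_j*\rho_n(t)\|_{L^{r'}(\Omega)}<+\infty .
\end{equation}
Then, along a subsequence, $\rho_n(t)\rightharpoonup\rho(t)$ in $L^r$ for every $t<T$, and $\rho$ satisfies \eqref{eq:weak} with the velocity \eqref{eq:u}.
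\end{prop}

\begin{proof}
\textbf{STEP 1: the densities.} By \eqref{eq:H}, the sequence $(u_n)$ is bounded in $L^\infty_T(L^{r'}(\Omega))$. Hence, for $\phi\in\mc D$, the functions $t\mapsto\int\rho_n\phi$ have uniformly bounded derivatives $\int\rho_nu_n\cdot\nabla\phi$. Apply Ascoli's theorem and a diagonal extraction to a countable set of such $\phi$ that is dense in $L^{r'}$. Thanks to \eqref{eq:Lb}, we obtain a weakly continuous $\rho\in L^\infty_T(L^r)$ such that $\int\rho_n(t)\phi\to\int\rho(t)\phi$ locally uniformly in $t$, for all $\phi\in L^{r'}$. In particular, both $\rho_n(t)$ and $\rho_n(t_n)$ converge weakly to $\rho(t)$.

\medskip
\textbf{STEP 2: the velocities.} Fix $t$. Taking $\phi=K_j(x-\cdot)$ shows that $K_j*\rho_n(t_n)\to K_j*\rho(t)$ pointwise and boundedly, hence in $L^{r'}(\Omega)$. By \eqref{eq:H} we may sum over $j$, so $u_n(t)\to u(t)$ strongly in $L^{r'}(\Omega)$. Therefore $\int\rho_nu_n\cdot\nabla\psi\dd x\to\int\rho u\cdot\nabla\psi\dd x$ for each $t$, with a uniform bound. Dominated convergence in time gives \eqref{eq:weak}.
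\end{proof}

By testing against $\mc D$, we see that any bound on the $L^b$ norm of $\rho_n(t)$, or of one of its dyadic blocks, is inherited by $\rho(t)$. This holds for all $b\in[1,+\infty]$.

\begin{proof}[Proof (of Theorem \ref{t:weak})]
Take $r=p$ and $c=\max(p,p')$. By \eqref{eq:K} and \eqref{eq:Lb},
\[
\|K_j*\rho_n\|_{L^\infty}\lesssim2^{j(\frac dp-\alpha)}\|\rho_0\|_{L^p}\qquad\text{and}\qquad\|K_j*\rho_n\|_{L^c}\lesssim2^{j(\frac dp-\frac dc-\alpha)}\|\rho_0\|_{L^p}.
\]
The first bound is summable over $j<0$ because $p<d/\alpha$. The second is summable over $j\ge0$ because $\frac dp-\frac dc=\max(0,\frac{2d}p-d)<\alpha$. Both norms control that of $L^{p'}(\Omega)$, so Proposition \ref{p:exist} applies, and \eqref{eq:Lb} passes to the limit.
\end{proof}

\section{Uniqueness for $0\le\alpha\le d$}\label{s:uniq}

With $F$ and $p$ as in Section \ref{s:def}, we set
\[
Z=L^p\cap L^q\quad\text{if }\alpha\ge1,\qquad\qquad Z=L^p\cap C^{0,1-\alpha}\quad\text{if }\alpha<1 .
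\]
Here $C^{0,1-\alpha}$ is the space of bounded Hölder functions (Lipschitz if $\alpha=0$). Note that composition with a measure-preserving $L$-Lipschitz map, $L\ge1$, multiplies the norm of $Z$ by at most $L$.

\begin{lemma}\label{l:kernel}
For all $f\in Z$, $x\in\R^d$ and $j\in\Z$, there is a $\gamma\in\R$ such that
\[
\int|f(z)-\gamma|\,\big(2^j|K_j|+|\nabla K_j|\big)(x-z)\dd z\lesssim\min(1,2^j)\,\|f\|_Z .
\]
\end{lemma}

\begin{proof}
The weight is $2^{j(d+1-\alpha)}G(2^j(x-z))$, where $G=|K_0|+|\nabla K_0|$ decays rapidly. With $\gamma=0$, Hölder's inequality bounds the integral by $C2^{j(1-\alpha+d/b)}\|f\|_{L^b}$. We choose $b=p\le d/\alpha$ if $j<0$, and $b=q$ if $j\ge0$ and $\alpha\ge1$. If $j\ge0$ and $\alpha<1$, we take $\gamma=f(x)$, and the integral is at most $\|f\|_Z\int|z|^{1-\alpha}G(z)\dd z$.
\end{proof}

\begin{prop}\label{p:uniq}
Two weak solutions $\rho_1,\rho_2\in L^\infty_T(F\cap Z)$ with the same datum are equal.
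\end{prop}

\begin{proof}
In this proof, constants may depend on the norms of $\rho_1$ and $\rho_2$ in $L^\infty_T(F\cap Z)$, but not on time or on the integer $N\ge1$. Let $\delta\rho=\rho_2-\rho_1$.

\medskip
\textbf{STEP 1: a smooth reference field.} Since $K_j$ and $\nabla K_j$ have zero integral, Lemma \ref{l:kernel} gives
\[
\|K_j*\rho_i\|_{L^\infty}\le C2^{-j},\qquad\|\nabla K_j*\rho_i\|_{L^\infty}\le C\min(1,2^j)\qquad(i=1,2).
\]
Together with \eqref{eq:low}, this shows that the velocities $u_1$ and $u_2$ are bounded. Set
\[
v=\sum_{j\le N}K_j*\rho_1,\qquad W(t)=\|(u_1-v)(t)\|_{L^\infty}+\|(u_2-v)(t)\|_{L^\infty}.
\]
Then $v\in L^\infty_T(C^1_b)$ is divergence-free, with $\|\nabla v\|_{L^\infty}\le CN$. So for $\tau\le t$, its flow maps $X_{t,\tau}$ and $X_{\tau,t}$ are $L$-Lipschitz with $L=e^{CN(t-\tau)}$. Moreover, for almost every $t$,
\begin{equation}\label{eq:W}
W(t)\le C2^{-N}+\sum_{j\le N}\|K_j*\delta\rho(t)\|_{L^\infty}.
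\end{equation}

\textbf{STEP 2: testing against the kernel.} Write \eqref{eq:dual} for both solutions, with this same $v$, and subtract. The initial terms cancel, so
\begin{equation}\label{eq:diff}
\Big|\int\delta\rho(t)\phi\dd y\Big|\le\sum_{i=1,2}\int_0^t\Big|\int\rho_i\,(u_i-v)\cdot\nabla(\phi\circ X_{t,\tau})\dd y\Big|\dd\tau .
\end{equation}
As $u_i-v$ is bounded and divergence-free and $\phi\circ X_{t,\tau}\in W^{1,1}$, the inner integral is unchanged if a constant $\gamma$ is subtracted from $\rho_i$. Take $\phi=K_j(x-\cdot)$ and change variables $z=X_{t,\tau}(y)$. With $\gamma$ given by Lemma \ref{l:kernel} for $f=\rho_i(\tau)\circ X_{\tau,t}$, the inner integral is at most
\[
L\,W(\tau)\int|f(z)-\gamma|\,|\nabla K_j(x-z)|\dd z\le CL^2\min(1,2^j)\,W(\tau).
\]
We take the supremum over $x$, sum over $j\le N$ and use \eqref{eq:W}. For some constant $A$ with $L^2\le e^{AN(t-\tau)}$, this gives
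\[
W(t)\le A2^{-N}+AN\int_0^te^{AN(t-\tau)}W(\tau)\dd\tau .
\]

\textbf{STEP 3: conclusion.} Grönwall's lemma, applied to $e^{-ANt}W(t)$, yields $W(t)\le A2^{-N}e^{2ANt}$. Return to \eqref{eq:diff} with any $\phi\in\mc D$. Since $\|\nabla(\phi\circ X_{t,\tau})\|_{L^{p'}}\le L\|\nabla\phi\|_{L^{p'}}$, we get
\[
\Big|\int\delta\rho(t)\phi\dd y\Big|\le C(\phi)\int_0^te^{AN(t-\tau)}W(\tau)\dd\tau\le C(\phi)\Big(\frac{e^{2At}}2\Big)^N .
\]
If $t\le1/(4A)$, this tends to zero as $N\to+\infty$, so $\delta\rho(t)=0$. We may then restart from time $1/(4A)$ with the same $A$, and so cover $[0,T[$.
\end{proof}

\section{Local Well-Posedness and Continuation}

In this section, $\alpha$, $p$ and $s$ are as in Theorem \ref{t:local}. The spectrum of $K_j*f$ lies in $2^{j-1}\le|\xi|\le2^{j+1}$, so \eqref{eq:K} and \eqref{eq:low} give, for every $\sigma\in\R$,
\begin{equation}\label{eq:uB}
\sum_{j\in\Z}\|K_j*f\|_{B^{\sigma+\alpha}}\lesssim\|f\|_{L^p}+\|f\|_{B^\sigma}.
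\end{equation}

\subsection{\textsl{A Priori} Estimates}

\begin{lemma}\label{l:comm}
Let $v=(v^1,\dots,v^d)\in L^\infty_T(B^{s+\alpha})$ be divergence-free, and let $f\in L^\infty_T(B^s)$ be a weakly continuous solution of $\partial_tf+\D(fv)=0$. Then, for $t<T$,
\[
\sum_{j\ge-1}2^{js}\sup_{\tau\le t}\|\Delta_jf(\tau)\|_{L^\infty}\le\|f(0)\|_{B^s}+C\sum_{i=1}^d\int_0^t\Big(\|\nabla v^i\|_{L^\infty}\|\partial_if\|_{B^{s-1}}+R_i\Big)\dd\tau ,
\]
where $R_i=\|v^i\|_{B^{s+\alpha}}\|\partial_if\|_{B^{-\alpha}}$. Alternatively, one may take $R_i=0$ if $s<1$, and $R_i=\|v^i\|_{B^s}\|\partial_if\|_{L^\infty}$ if $s\ge1$.
\end{lemma}

\begin{proof}
The series $f=\sum_k\Delta_kf$ converges uniformly in space, so
\begin{equation}\label{eq:block}
(\partial_t+v\cdot\nabla)\Delta_jf=v\cdot\nabla\Delta_jf-\Delta_j\D(fv)=\sum_{i=1}^d\sum_{k\ge-1}[v^i,\Delta_j]\Delta_k\partial_if .
\end{equation}
Fix $i$, and write $a=v^i$ and $h_k=\Delta_k\partial_if$. If $\kappa_j$ is the kernel of $\Delta_j$, then
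\[
\big|[a,\Delta_j]h_k(x)\big|=\Big|\int\kappa_j(x-y)\big(a(x)-a(y)\big)h_k(y)\dd y\Big|\lesssim2^{-j}\|\nabla a\|_{L^\infty}\|h_k\|_{L^\infty}.
\]
We use this when $|k-j|\le3$. When $|k-j|\ge4$, the Fourier supports show that
\[
[a,\Delta_j]h_k=-\Delta_j\big(h_k\,\widetilde\Delta_{\max(j,k)}a\big).
\]
Since $\|\widetilde\Delta_ka\|_{L^\infty}\lesssim2^{-k}\|\nabla a\|_{L^\infty}$, we obtain
\[
\Big\|\sum_k[a,\Delta_j]h_k\Big\|_{L^\infty}\lesssim\|\nabla a\|_{L^\infty}\sum_{k\ge j-3}2^{-k}\|h_k\|_{L^\infty}+\|\widetilde\Delta_ja\|_{L^\infty}\Big\|\sum_{k\le j-4}h_k\Big\|_{L^\infty}.
\]
Multiply by $2^{js}$ and sum over $j$. As $s>0$, the first term contributes $C\|\nabla a\|_{L^\infty}\|\partial_if\|_{B^{s-1}}$. In the second term, the last factor is at most $2^{j\alpha}\|\partial_if\|_{B^{-\alpha}}$, and also at most $C\|\partial_if\|_{L^\infty}$. This gives the two nonzero choices of $R_i$. If $s<1$, the second term contributes at most
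\[
C\|\nabla a\|_{L^\infty}\sum_k\|h_k\|_{L^\infty}\sum_{j\ge k+4}2^{j(s-1)}\lesssim\|\nabla a\|_{L^\infty}\|\partial_if\|_{B^{s-1}}.
\]
It remains to integrate \eqref{eq:block} along the flow of $v$, which exists because $B^{s+\alpha}\subset C^1_b$.
\end{proof}

\subsection{Proof of Theorem \ref{t:local}}

\begin{proof}
\textbf{STEP 1: existence.} Let $E_0=\|\rho_0\|_{B^s\cap L^p}$. For the scheme \eqref{eq:scheme}, consider the locally bounded function $E_n(t)=\|\rho_0\|_{L^p}+\sup_{\tau\le t}\|\rho_n(\tau)\|_{B^s}$. By \eqref{eq:uB}, we have $\|u_n(t)\|_{B^{s+\alpha}}\lesssim E_n(t)$. Since $s+\alpha\ge1$, Lemma \ref{l:comm} gives
\[
E_n(t)\le E_0+C\int_0^tE_n^2\dd\tau ,\qquad\text{so that}\quad E_n(t)\le2E_0\quad\text{for }t\le T:=\frac1{2CE_0}.
\]
On this interval, $\|K_j*\rho_n\|_{L^\infty}$ is at most $C2^{j(d/p-\alpha)}E_0$ for $j<0$ and $C2^{-j}E_0$ for $j\ge0$. Proposition \ref{p:exist}, with any $r\in\,]p,+\infty[$, provides a weak solution $\rho\in L^\infty_T(B^s\cap L^p)$.

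\medskip
\textbf{STEP 2: uniqueness and time continuity.} We have $B^s\subset C^{0,1-\alpha}$ if $\alpha<1$, and $L^p\cap L^\infty\subset L^q$ if $\alpha\ge1$. So $B^s\cap L^p\subset Z$, and Proposition \ref{p:uniq} gives uniqueness.

Each block is Lipschitz in time, because $\partial_t\Delta_j\rho=-\Delta_j\D(\rho u)$ is bounded. By Lemma \ref{l:comm}, the series $\sum_j\Delta_j\rho$ converges in $B^s$ uniformly in time, so $\rho$ is continuous in $B^s$. By Lemma \ref{l:dual}, $\rho(t)=\rho_0\circ X_{0,t}$. Thus the $L^p$ norm is conserved, and continuity in $L^p$ follows by approximating $\rho_0$ with functions of $\mc D$.

\medskip
\textbf{STEP 3: continuation.} Let $E(t)=\|\rho(t)\|_{B^s\cap L^p}$ and let $T\le T^*$ be finite. If $E$ is bounded on $[0,T[$, restarting STEP 1 close to $T$ extends the solution. Lemma \ref{l:comm}, with the alternative choices of $R_i$, gives $E(t)\le E_0+C\int_0^tVE\dd\tau$. So $E$ is bounded if $V$ is integrable. The converse follows from $V\lesssim E$.
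\end{proof}

\subsection{The Directional Criterion}

\begin{proof}[Proof (of Theorem \ref{t:dir})]
Set $M=\|\rho_0\|_{L^p}+\|\partial_d\rho\|_{B^{-\alpha}}$ and $H=\|\rho\|_{B^{1-\alpha}\cap L^p}$. The condition is necessary because $M\lesssim H\lesssim E$.

Conversely, for $i<d$, the $i$-th component of $K_j*\rho$ is $\partial_i(-\Delta)^{-1-\alpha/2}\dot\Delta_j\partial_d\rho$. By \eqref{eq:mult} and \eqref{eq:low}, it follows that $\|u^i\|_{B^1}\lesssim M$, while $\|\partial_i\rho\|_{B^{-\alpha}}\lesssim H$. For $i=d$ the roles are exchanged: $\|u^d\|_{B^1}\lesssim H$ and $\|\partial_d\rho\|_{B^{-\alpha}}\le M$. Lemma \ref{l:comm}, used first with the index $1-\alpha$ and then with the index $s$, gives
\[
H(t)\le H(0)+C\int_0^tMH\dd\tau\qquad\text{and}\qquad E(t)\le E_0+C\int_0^tHE\dd\tau .
\]
If $M$ is integrable on $[0,T[$, Grönwall's lemma bounds $H$, and then $E$.
\end{proof}

\section{Global Well-Posedness: $1\le\alpha\le d$}

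\subsection{Critical Lebesgue Spaces}

\begin{proof}[Proof (of Theorem \ref{t:Leb})]
Choose $r$ with $\max(p,\frac{2d}{d+\alpha})<r<\frac d\alpha$. Then $\rho_0\in L^r$, and Theorem \ref{t:weak} provides a global weak solution that is bounded in $L^p\cap L^q=Z$. It is unique by Proposition \ref{p:uniq}.
\end{proof}

\subsection{Endpoint Besov Spaces}

The next lemma is essentially due to Vishik \cite{Vis}. The form \eqref{eq:vis2} with $\sigma>0$ corresponds to the transport estimate of \cite[Section 7]{Cobb}.

\begin{lemma}\label{l:vis}
Let $\Phi$ be a measure-preserving $C^1$ diffeomorphism such that $\Phi$ and $\Phi^{-1}$ are $e^U$-Lipschitz. Let $0\le\sigma\le\frac12$, $1\le b\le+\infty$ and $f\in B^\sigma_{b,1}$. Then, with constants independent of $\sigma$ and $\Phi$,
\begin{align}
\|\Delta_j(f\circ\Phi)\|_{L^b}&\lesssim\sum_k\min\big(1,e^U2^{-|j-k|}\big)\|\Delta_kf\|_{L^b},\label{eq:vis1}\\
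\|f\circ\Phi\|_{B^\sigma_{b,1}}&\lesssim(1+U)\,e^{\sigma U}\|f\|_{B^\sigma_{b,1}}.\label{eq:vis2}
\end{align}
If $\sigma=0$ and $b<+\infty$, the same holds with homogeneous blocks and spaces.
\end{lemma}

\begin{proof}
The argument is the same for both kinds of blocks. Since $f=\sum_k\Delta_kf$ in $L^b$, it is enough to estimate $\Delta_j(h\circ\Phi)$ for $h=\Delta_kf$. Its norm is always at most $C\|h\|_{L^b}$. If $k<j$, then \eqref{eq:bern} gives
\[
\|\Delta_j(h\circ\Phi)\|_{L^b}\lesssim2^{-j}\|\nabla(h\circ\Phi)\|_{L^b}\lesssim e^U2^{k-j}\|h\|_{L^b}.
\]
If $k>j$, then $h=\widetilde\Delta_kh$, and the same computation in $L^{b'}$ gives, for $\phi\in\mc D$,
\[
\Big|\int\Delta_j(h\circ\Phi)\,\phi\Big|=\Big|\int h\;\widetilde\Delta_k\big((\Delta_j\phi)\circ\Phi^{-1}\big)\Big|\lesssim e^U2^{j-k}\|h\|_{L^b}\|\phi\|_{L^{b'}}.
\]
This proves \eqref{eq:vis1}. To deduce \eqref{eq:vis2}, we must bound $\sum_{l\in\Z}2^{\sigma l}\min(1,e^U2^{-|l|})$. There are $O(1+U)$ terms with $2^{|l|}\le e^U$, each at most $e^{\sigma U}$. The other terms form two geometric series whose sums are $O(e^{\sigma U})$.
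\end{proof}

\begin{proof}[Proof (of Theorem \ref{t:Bes})]
Let $Y=\dot B^0_{p,1}\cap B^0_{q,1}$. As $Y\subset F\cap Z$, uniqueness follows from Proposition \ref{p:uniq}. It is therefore enough to construct a solution on $[0,T[$ for each finite $T$.

\medskip
\textbf{STEP 1: uniform estimates.} By \eqref{eq:K},
\begin{equation}\label{eq:KY}
\|K_j*f\|_{W^{1,\infty}}\lesssim\|\dot\Delta_jf\|_{L^p}\quad(j<0),\qquad\|K_j*f\|_{W^{1,\infty}}\lesssim\|\Delta_jf\|_{L^q}\quad(j\ge0).
\end{equation}
For the scheme \eqref{eq:scheme}, let $U_n(t)=\int_0^t\|\nabla u_n\|_{L^\infty}\dd\tau$. The function $\rho_n(t)$ is $\eta_n*\rho_0$ composed with the backward flow of $u_n$, and convolution with $\eta_n$ does not increase the norm of any block. So \eqref{eq:KY} and \eqref{eq:vis2} give
\[
U_n'(t)\lesssim\|\rho_n(t_n)\|_Y\lesssim\|\rho_0\|_Y\big(1+U_n(t)\big),
\]
and $U_n(T)$ is bounded independently of $n$. By \eqref{eq:vis1},
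\begin{equation}\label{eq:env}
\sum_{j\in\Z}\ \sup_{n,\ t<T}\|\dot\Delta_j\rho_n(t)\|_{L^p}+\sum_{j\ge-1}\ \sup_{n,\ t<T}\|\Delta_j\rho_n(t)\|_{L^q}<+\infty .
\end{equation}

\textbf{STEP 2: the limit.} By \eqref{eq:KY} and \eqref{eq:env}, Proposition \ref{p:exist} applies with any $r\in\,]p,q[$. The limit $\rho$ inherits \eqref{eq:env}, so it is a weak solution in $L^\infty_T(Y)$ with bounded velocity. Since $\rho u\in L^\infty_T(L^p\cap L^q)$, each block of $\rho$ is Lipschitz in time with values in $L^p\cap L^q$. Continuity in $Y$ follows from \eqref{eq:env}, by dominated convergence in $j$.
\end{proof}

\section{The Lifespan as $\alpha\to1^-$}

\begin{proof}[Proof (of Theorem \ref{t:life})]
Let $\sigma=1-\alpha$, $E_0=\|\rho_0\|_{B^\sigma\cap L^p}$ and $U(t)=\int_0^t\|\nabla u\|_{L^\infty}\dd\tau$. The kernel $K_0$ stays bounded in $\mc S$ for $\alpha\in[\frac12,1]$, so the constants in \eqref{eq:K} do not depend on $\alpha$. Summing over $j$ gives $\|\nabla u\|_{L^\infty}\le C(d,p)\|\rho\|_{B^\sigma\cap L^p}$. Since $\rho(t)=\rho_0\circ X_{0,t}$, inequality \eqref{eq:vis2} yields
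\[
U'\le C(d,p)\,E_0\,(1+U)\,e^{\sigma U}.
\]
If $T^*$ is finite, then $U(t)\to+\infty$ as $t\to T^*$, by Theorem \ref{t:local}. So $U(T)=1/\sigma$ for some $T<T^*$. On $[0,T]$ we have $e^{\sigma U}\le e$, and integrating gives $\log(1+1/\sigma)\le e\,C(d,p)E_0T^*$.
\end{proof}

\appendix
\section{Appendix: Dyadic Blocks and Flows}

We recall the textbook facts used above; see \cite[Chapters 2 and 3]{BCD}.

\subsection{Dyadic Blocks and Besov Spaces}

Fix a real radial $\chi\in\mc D$, equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$, and let $\varphi(\xi)=\chi(\xi)-\chi(2\xi)$. With $D=-{\rm i}\nabla$, set $\dot\Delta_j=\varphi(2^{-j}D)$ for $j\in\Z$. The non-homogeneous blocks are $\Delta_{-1}=\chi(2D)$ and $\Delta_j=\dot\Delta_j$ for $j\ge0$. The operator $\widetilde\Delta_j=\sum_{|l-j|\le2}\dot\Delta_l$ has symbol $1$ on $2^{j-2}\le|\xi|\le2^{j+2}$. All these operators are symmetric and uniformly bounded on every $L^b$.

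The Bernstein inequalities state that
\begin{equation}\label{eq:bern}
\|\nabla\Delta_jf\|_{L^b}\lesssim2^j\|\Delta_jf\|_{L^b},\qquad\|\dot\Delta_jf\|_{L^b}\lesssim2^{-j}\|\nabla f\|_{L^b},
\end{equation}
the first one being also true for $\dot\Delta_j$. If $\mu$ is smooth away from the origin and homogeneous of degree $\beta$, then for $1\le b\le c\le+\infty$,
\begin{equation}\label{eq:mult}
\|\mu(D)\dot\Delta_jf\|_{L^c}\lesssim2^{j(\beta+\frac db-\frac dc)}\|\dot\Delta_jf\|_{L^b}.
\end{equation}
Each of these is Young's inequality for a rescaled Schwartz kernel; for \eqref{eq:mult}, it is the kernel of $\mu(D)\widetilde\Delta_j$.

The Besov norms we use are
\[
\|f\|_{B^\sigma_{b,1}}=\sum_{j\ge-1}2^{j\sigma}\|\Delta_jf\|_{L^b},\qquad\|f\|_{\dot B^0_{b,1}}=\sum_{j\in\Z}\|\dot\Delta_jf\|_{L^b},
\]
where elements of $\dot B^0_{b,1}$ are required to satisfy $f=\sum_j\dot\Delta_jf$ in $\mc S'$. Summing the blocks shows that $B^0_{b,1}$ and $\dot B^0_{b,1}$ embed in $L^b$, and that $B^1\subset C^1_b$. For $0<\sigma\le1$ we also have $B^\sigma\subset C^{0,\sigma}$, because
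\[
|\Delta_jf(x)-\Delta_jf(y)|\lesssim\min(1,2^j|x-y|)\|\Delta_jf\|_{L^\infty}\le|x-y|^\sigma\,2^{j\sigma}\|\Delta_jf\|_{L^\infty}.
\]

\subsection{Flows}

A divergence-free field $v\in L^\infty_T(C^1_b)$ has a unique flow, defined by
\[
X_{t,\tau}(y)=y+\int_\tau^tv\big(t',X_{t',\tau}(y)\big)\dd t' .
\]
It is Lipschitz in $(t,\tau,y)$ for bounded times. Each $X_{t,\tau}$ is a measure-preserving $C^1$ diffeomorphism with inverse $X_{\tau,t}$, and $\|\nabla X_{t,\tau}\|_{L^\infty}\le\exp\big|\int_\tau^t\|\nabla v\|_{L^\infty}\dd t'\big|$.

\end{document}
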